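\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\LL}{\mathtt{L}}
\newcommand{\SSS}{\mathtt{S}}
\newcommand{\ptop}{\pi^{\uparrow}}
\newcommand{\pbot}{\pi^{\downarrow}}
\newcommand{\tr}[4]{#1: & #2\xrightarrow{#3}#4}

\begin{document}

\title{Complete structure of Jeandel-Rao aperiodic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

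\begin{abstract}
The 11 aperiodic Wang tiles of Jeandel and Rao define a Wang shift $\Omega_0$. Labb\'e described a minimal subshift $X_0\subsetneq\Omega_0$ by means of 19 self-similar patches. He conjectured that the remaining tilings arise from sliding a half-plane along a horizontal fault line and that they form a null set. We prove these conjectures and describe all of $\Omega_0$. A tiling has at most one fault line, and it belongs to $X_0$ if it has none. The tilings with a given fault line are parametrized by the pairs of biinfinite Fibonacci words, and those in $X_0$ correspond to the pairs of equal words. It follows that $\Omega_0$ is uniquely ergodic, that $X_0$ is its only minimal subshift and that its pattern complexity is cubic. We also show that a direction is expansive for $\Omega_0$ if and only if its slope lies in the open interval $(\frac52-\varphi,\varphi+3)$, where $\varphi$ is the golden mean, whereas $X_0$ is known to have only four nonexpansive directions.
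\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Berger \cite{Ber66} and Robinson \cite{Rob71}, many finite sets of Wang tiles have been found that tile the plane but never periodically. A proof of aperiodicity does not usually say what all the tilings are. Matching rules may allow exceptional tilings besides the intended ones. For Robinson's tiles, for instance, the exceptional tilings have fault lines, and the space of tilings is not minimal \cite{Rob71,GJS12}.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[every node/.style={font=\footnotesize}]
\foreach \k/\ra/\to/\le/\bo in {0/2/4/2/1,1/2/2/2/0,2/1/1/3/1,3/1/2/3/2,4/3/1/3/3,5/0/1/3/1,6/0/0/0/1,7/3/1/0/2,8/0/2/1/2,9/1/2/1/4,10/3/3/1/2}{
\begin{scope}[shift={(1.25*\k,0)}]
\draw (0,0) rectangle (1,1);
\node at (.82,.5) {\ra}; \node at (.5,.8) {\to};
\node at (.18,.5) {\le}; \node at (.5,.2) {\bo};
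\node at (.5,-.3) {$t_{\k}$};
\end{scope}}
\end{tikzpicture}
\end{center}
\caption{The tiles $\T_0=\{t_0,\dots,t_{10}\}$ of Jeandel and Rao.}
\label{fig:tiles}
\end{figure}

Jeandel and Rao \cite{JR21} showed that an aperiodic set needs at least 11 Wang tiles and that the set $\T_0$ of Figure~\ref{fig:tiles} attains this bound. Let $\Omega_0$ be the set of all tilings by $\T_0$. Labb\'e \cite[Theorem~1]{Lab21a} found a proper minimal subshift $X_0\subset\Omega_0$ whose tilings decompose uniquely into 19 self-similar patches. He later identified $X_0$ with the coding of a $\Z^2$-rotation of a torus \cite{Lab21b,Lab21c}, and its nonexpansive directions were computed by Labb\'e, Mann and McLoud-Mann \cite{LMM23}.

These results concern $X_0$ only. For the other tilings, it is conjectured in \cite[Section~11]{Lab21a} that they all come from sliding along a horizontal fault line, and in \cite[Conjecture~2]{Lab21a} that they form a null set for every invariant measure. The second conjecture is restated in \cite[Section~4]{LMM23} as the unique ergodicity of $\Omega_0$. To our knowledge, both have remained open.

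In this article, we extend Labb\'e's theorem from $X_0$ to the whole of $\Omega_0$. Call \emph{fault row} a row that consists only of copies of $t_0$, or only of copies of $t_1$. In simple terms, the result is the following.

\begin{theorem}\label{thm:simple}
Every tiling in $\Omega_0$ has at most one fault row. A tiling without fault row belongs to $X_0$, and hence decomposes uniquely into the 19 patches. If row $k$ is a fault row, then the restriction of the tiling to the rows $\leq k$ and its restriction to the rows $\geq k$ each extend to a unique tiling in $X_0$.
\end{theorem}

The precise statement uses the Wang shift $\Omega_4$ of \cite{Lab21a}, obtained from $\Omega_0$ by merging groups of four or five rows, and its minimal subshift $X_4$, which corresponds to $X_0$ (see Section~\ref{sec:prelim}). The horizontal edges in $\Omega_4$ have colors $0$ and $1$. Fault rows become \emph{fault lines}, that is, horizontal grid lines of constant color. For $i\in\{0,1\}$, let $Z_i$ be the set of tilings in $\Omega_4$ for which the horizontal axis is a fault line of color $i$. Let $(\F,\sigma)$ be the Fibonacci subshift.

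\begin{theorem}\label{thm:main}
The Wang shift $\Omega_4$ has the following structure.
\begin{enumerate}[\rm (i)]
\item Every tiling in $\Omega_4$ has at most one fault line.
\item Every tiling in $\Omega_4$ without fault line belongs to $X_4$.
\item For $i\in\{0,1\}$, there is a homeomorphism $\Phi_i:Z_i\to\F\times\F$ conjugating the horizontal shift to $\sigma\times\sigma$. Its first coordinate parametrizes the lower half-plane and its second coordinate parametrizes the upper half-plane.
\item A tiling $x\in Z_i$ belongs to $X_4$ if and only if the two coordinates of $\Phi_i(x)$ are equal.
\end{enumerate}
\end{theorem}

This settles the conjecture on fault lines, up to a small correction of its displayed formula (Remark~\ref{rem:conjecture}). It also has the following consequences.

\begin{corollary}\label{cor:ergodic}
The set $\Omega_0\setminus X_0$ is null for every shift-invariant probability measure on $\Omega_0$. The Wang shift $\Omega_0$ is uniquely ergodic and measurably isomorphic to a $\Z^2$-rotation of a $2$-torus, and $X_0$ is its only minimal subshift.
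\end{corollary}

\begin{corollary}\label{cor:complexity}
The number of $N\times N$ patterns occurring in $\Omega_0$ is $\Theta(N^3)$.
\end{corollary}

Although null, the set $\Omega_0\setminus X_0$ changes the directional dynamics. Let $\varphi=(1+\sqrt5)/2$. The nonexpansive directions of $X_0$ have slopes $0$, $2-3\varphi$, $\frac52-\varphi$ and $\varphi+3$ \cite{LMM23}. Those of $\Omega_0$ fill an arc, which contains the vertical direction.

\begin{theorem}\label{thm:expansive}
A direction is expansive for $\Omega_0$ if and only if its slope belongs to the open interval $\left(\frac52-\varphi,\ \varphi+3\right)$.
\end{theorem}

We take from \cite{Lab21a} the passage from $\Omega_0$ to $\Omega_4$. From there, we do not add decorations, since this is the step where tilings are lost. We group rows three at a time instead. This grouping is due to Jeandel and Rao \cite{JR21}, whose proof of aperiodicity rests on transducers $T_n$ and on a relation between $T_{n+1}\circ T_n\circ T_{n+1}$ and $T_{n+3}$. Our Proposition~\ref{prop:triple} is a version of that relation in other coordinates, with cells in place of their meta-transitions. We prove it in full because we need it in the form of three explicit substitutions, valid from the smallest scale on.

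The new part is the analysis of the resulting hierarchy. We show that no defect can occur inside a group of rows, we classify what happens along a line that no group crosses, and we attach to each row a Fibonacci word that measures the sliding. The general plan of studying the boundaries of infinite supertiles is classical for Robinson tilings \cite{Rob71}. Beyond the cited results, no computer calculation is used.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} collects the results we quote. In Part~\ref{part:1}, we encode rows by chains of intervals and build the hierarchy of a tiling. In Part~\ref{part:2}, we treat the tilings without and with a fault line, and we prove Theorems~\ref{thm:simple} and~\ref{thm:main} and their corollaries. In Part~\ref{part:3}, we prove Theorem~\ref{thm:expansive}.

\section{Preliminaries on Wang tilings and Fibonacci words}\label{sec:prelim}

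\subsection{Wang shifts}
We write $L\xrightarrow{p|q}R$ for the Wang tile with left color $L$, bottom color $p$, top color $q$ and right color $R$. A \emph{tiling} is a map $x$ from $\Z^2$ to a set of tiles such that adjacent edges have equal colors. The tile $x(m,j)$ occupies $[m,m+1)\times[j,j+1)$ and belongs to \emph{row} $j$. \emph{Line} $j$ is the sequence of edge colors between rows $j-1$ and $j$. A \emph{run} is a maximal interval of constant color on a line. A \emph{subshift} is a closed shift-invariant set of configurations. In a minimal subshift, every pattern that occurs does so in every sufficiently large square of every configuration.

\subsection{The Wang shift $\Omega_4$}
The Wang shift $\Omega_4$ is the set of tilings by the 30 tiles of Table~\ref{tab:tiles}, which form the set $\T_4'$ of \cite[Section~4]{Lab21a}. Tiles $0$ to $12$ have \emph{type} $b$ and tiles $13$ to $29$ have \emph{type} $a$. All tiles of a row have the same type.

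\begin{table}[h]
\small
\[
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
\tr{0}{2130}{1|1}{2113} & \tr{10}{2113}{0|1}{2033} & \tr{20}{21103}{1|1}{21030}\\
\tr{1}{2103}{1|1}{2130} & \tr{11}{2133}{0|1}{2330} & \tr{21}{21113}{1|1}{21033}\\
\tr{2}{2113}{1|1}{2133} & \tr{12}{2130}{0|0}{2330} & \tr{22}{21130}{1|0}{21330}\\
\tr{3}{2330}{0|1}{2113} & \tr{13}{21330}{1|1}{21113} & \tr{23}{23300}{0|0}{21130}\\
\tr{4}{2300}{0|0}{2130} & \tr{14}{21300}{1|0}{21130} & \tr{24}{23310}{0|1}{21103}\\
\tr{5}{2310}{0|1}{2103} & \tr{15}{21310}{1|1}{21103} & \tr{25}{23100}{0|0}{21030}\\
\tr{6}{2033}{0|1}{2310} & \tr{16}{21033}{1|1}{21310} & \tr{26}{20330}{0|0}{23100}\\
\tr{7}{2033}{0|1}{2300} & \tr{17}{21030}{1|0}{21310} & \tr{27}{21130}{0|0}{20330}\\
\tr{8}{2030}{0|0}{2300} & \tr{18}{21033}{1|1}{21300} & \tr{28}{21330}{0|0}{23310}\\
\tr{9}{2103}{0|1}{2030} & \tr{19}{21030}{1|0}{21300} & \tr{29}{21330}{0|0}{23300}
\end{array}
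\]
\caption{The tiles of $\Omega_4$.}
\label{tab:tiles}
\end{table}

We use the following results, where $\omega$ is the morphism $\omega_0\omega_1\omega_2\omega_3'$ of \cite{Lab21a}.

\begin{theorem}[Labb\'e]\label{thm:labbe}\leavevmode
\begin{enumerate}[\rm (i)]
\item {\rm\cite[Section~4]{Lab21a}} The morphism $\omega:\Omega_4\to\Omega_0$ replaces a tile of type $a$ (resp.\ $b$) by a column of five (resp.\ four) tiles, and distinct tiles give distinct columns. The lowest tile of the column is $t_1$ or $t_0$ according to whether the bottom color is $0$ or $1$, and $t_0$, $t_1$ occur nowhere else in the columns. Every tiling in $\Omega_0$ is a shift of $\omega(x)$ for some $x\in\Omega_4$, which is unique up to a shift.
\item {\rm\cite[Corollary~5]{Lab21a}} The subshifts $X_4\subset\Omega_4$ and $X_0\subset\Omega_0$ are minimal, and $X_0$ is the set of shifts of elements of $\omega(X_4)$.
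\item {\rm\cite{Lab21b,Lab21c}} The subshift $X_0$ is uniquely ergodic and measurably isomorphic to a $\Z^2$-rotation of a $2$-torus.
\end{enumerate}
\end{theorem}

\subsection{The Fibonacci subshift}\label{sec:fib}
Let $F_0=0$, $F_1=1,\dots$ be the Fibonacci numbers and put $s_n=F_{n+3}$, so that $(s_n)_{n\geq0}=(2,3,5,8,\dots)$. The \emph{Fibonacci subshift} $\F\subset\{\LL,\SSS\}^\Z$ is generated by the substitution $f:\LL\mapsto\LL\SSS,\ \SSS\mapsto\LL$. It carries the shift $(\sigma p)_m=p_{m+1}$. The words $f_n=f^{n+2}(\SSS)$ have length $s_n$ and satisfy $f_{n+1}=f^{n+2}(\LL)$ and $f_{n+2}=f_{n+1}f_n$.

A biinfinite word has at most one factorization into $\LL\SSS$ and $\LL$. By induction, it has at most one factorization into $f_{n+1}$ and $f_n$.

We use three standard facts \cite[Chapter~6]{Fog02}. The subshift $\F$ is minimal. It has $N+1$ factors of length $N$. It factors onto an irrational rotation by a map that is two-to-one above one orbit and one-to-one elsewhere. Two words that agree on a half-line have the same image under this map. Hence, if $p\neq p'$ in $\F$ agree on a half-line, then the pairs $\{\sigma^yp,\sigma^yp'\}$, $y\in\Z$, are pairwise disjoint and are the only pairs with this property.

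\subsection{Expansive directions}\label{sec:exp}
A line in $\R^2$ is \emph{expansive} for a subshift if, for some $R$, any two configurations that agree within distance $R$ of the line are equal \cite{BL97}. This depends only on the direction of the line. A direction is nonexpansive if and only if two distinct configurations agree on a half-plane whose boundary has that direction \cite[Lemma~2.9]{ELMW01}.

\begin{theorem}[\cite{LMM23}]\label{thm:LMM}
The nonexpansive directions of $X_0$ are those of slopes $0$, $2-3\varphi$, $\varphi+3$ and $\frac52-\varphi$.
\end{theorem}

\part{Desubstituting rows}\label{part:1}

\section{From rows to chains}

In this section, we encode the rows of a tiling so that the matching rule between two rows becomes the equality of two sets of marked points.

\begin{definition}\label{def:chain}
A \emph{chain of level $n\geq0$} is a partition of $\R$ into intervals $[y,y')$ with integer endpoints, called \emph{cells}. Each cell has a label in $\{d,D,u,U,e\}$, the label $e$ being permitted only if $n\geq2$. The label prescribes the length and the \emph{marks} of the cell:
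\[
\begin{array}{l|ccccc}
\text{label} & d & D & u & U & e\\ \hline
\text{length} & s_n & s_{n+1} & s_n & s_{n+1} & 2s_n\\
\text{upper mark} & & & (y',2) & (y',3) & (y'-s_{n-1},2)\\
\text{lower mark} & (y,2) & (y,3) & & & (y+s_{n-1},2)
\end{array}
\]
The two entries of a mark are its \emph{position} and its \emph{size}. A chain $C'$ \emph{fits on} a chain $C$ if the set of lower marks of $C'$ equals the set of upper marks of $C$.
\end{definition}

We call $d,D$ \emph{down} cells and $u,U$ \emph{up} cells. We call $d,u$ \emph{short} and $D,U$ \emph{long}. A chain \emph{reads $v.w$ at $y$} if $y$ is an endpoint of a cell, preceded by cells spelling $v$ and followed by cells spelling $w$.

Definition~\ref{def:chain} has a symmetry, the \emph{half-turn}. It reflects $\R$ and exchanges $d\leftrightarrow u$ and $D\leftrightarrow U$, and thereby exchanges upper and lower marks.

\begin{table}[h]
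\small
\[
\begin{array}{c|l|l|l|l}
\text{type} & \text{cells} & \text{tiles} & \text{bottom} & \text{top}\\ \hline
b & d & 10,6,5,1,0 & 00011 & 11111\\
  & D & 10,6,5,1,0,2,11,3 & 00011100 & 11111111\\
  & u & 10,7,4,12,3 & 00000 & 11001\\
  & U & 10,6,5,9,8,4,12,3 & 00000000 & 11110001\\
  & e & 10,6,5,9,8,4,0,2,11,3 & 0000001100 & 1111001111\\ \hline
a & u & 17^*,15,20 & 111 & {*}11\\
  & D & 19^*,14,27,26,25 & 11000 & {*}0000\\
  & U & 19^*,14,22,13,21 & 11111 & {*}0011\\
  & du & 19^*,14,22,28,24,20 & 111001 & {*}00011\\
  & dD & 19^*,14,22,29,23,27,26,25 & 11100000 & {*}0000000\\
  & dU & 19^*,14,22,29,23,22,13,21 & 11100111 & {*}0000011
\end{array}
\]
\caption{The blocks. After a block ending with $U$, the symbols $17^*$, $19^*$, $*$ stand for $16$, $18$, $1$. Otherwise they stand for $17$, $19$, $0$.}
\label{tab:blocks}
\end{table}

\begin{lemma}\label{lem:blocks}
Every row of a tiling in $\Omega_4$ is in a unique way a concatenation of blocks from Table~\ref{tab:blocks}.
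\end{lemma}

\begin{proof}
A row is a biinfinite path in the graph given by Table~\ref{tab:tiles}. In type $b$, every cycle passes through $2113$. The first-return paths to this vertex, with their bottom and top words, are
\[
\begin{array}{lll@{\qquad}lll}
\gamma_1: & 2,11,3 & 100|111 & \gamma_5: & 10,6,5,9,8,4,12,3 & 00000000|11110001\\
\gamma_2: & 10,6,5,1,0 & 00011|11111 & \gamma_6: & 10,7,4,0 & 0001|1101\\
\gamma_3: & 10,7,4,12,3 & 00000|11001 & \gamma_7: & 10,6,5,1,12,3 & 000100|111101\\
\gamma_4: & 10,6,5,9,8,4,0 & 0000001|1111001
\end{array}
\]
So a row of type $b$ has no isolated $0$ at the bottom and no isolated $1$ at the top. The same holds in type $a$. Indeed, the tiles with bottom color $0$ occur only in the groups $(29,23)$, $(28,24)$, $(27,26,25)$. Those with top color $1$ occur only within the pairs $(13,21)$, $(21,16)$, $(21,18)$, $(15,20)$, $(24,20)$. Every line is the top of a row and the bottom of another, so no line contains $010$ or $101$.

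This excludes $\gamma_6$ and $\gamma_7$. It also implies that $\gamma_1$ can only follow $\gamma_2$ or $\gamma_4$, and that $\gamma_4$ must be followed by $\gamma_1$. We get the blocks $\gamma_2$, $\gamma_2\gamma_1$, $\gamma_3$, $\gamma_5$ and $\gamma_4\gamma_1$.

In type $a$, the cycle $(22,29,23)$ cannot be followed by $(22,29)$ or $(22,28)$, since this would create $010$ at the bottom. Cutting the path at the vertices $21030$ and $21033$ then gives the six listed blocks. A block ends at $21033$ exactly when its last tile is $21$.
\end{proof}

The second column of Table~\ref{tab:blocks} turns row $j$ into a chain $\widehat C_j$, of level $1$ in type $a$ and of level $2$ in type $b$. To a mark $(y,q)$ of $\widehat C_j$ we associate a \emph{segment} of the bottom or top line of the row:
\[
\begin{array}{c|l|l}
\text{type} & \text{lower mark (bottom line)} & \text{upper mark (top line)}\\ \hline
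a & [y+5-q,\ y+5),\text{ color }0 & [y-2,\ y-2+q),\text{ color }1\\
b & [y+3,\ y+3+q),\text{ color }1 & [y-1-q,\ y-1),\text{ color }0
\end{array}
\]
Table~\ref{tab:blocks} shows that, in each of the four cases, the segments are pairwise disjoint and cover exactly the edges of the indicated color. In type $b$, they are the runs of that color. The \emph{anchor} of a segment is its left endpoint if its color is $1$, and its right endpoint if its color is $0$.

We remove the offsets by a shear. Let $c_0=0$, and let $c_{j+1}-c_j$ be $7$ or $4$ according to whether row $j$ has type $a$ or $b$. Let $C_j$ be the chain $\widehat C_j$ translated by $c_j+5$ in type $a$, and by $c_j+3$ in type $b$. For the chains $C_j$, in all four cases,
\begin{equation}\label{eq:anchor}
\text{a segment of line $k$ with anchor $m$ corresponds to a mark at position $m+c_k$.}
\end{equation}

\begin{definition}
A \emph{stack of order $n$} is a biinfinite sequence of chains, each fitting on the previous one, in which chains of level $n+1$ alternate with chains of level $n$ or $n+2$.
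\end{definition}

\begin{lemma}\label{lem:stack0}
Let $x\in\Omega_4$. The sequence $(C_j)_{j\in\Z}$ becomes a stack of order $0$ after a chain of level $0$ is inserted between any two consecutive rows of type $a$.
\end{lemma}

\begin{proof}
In a block of type $b$, the proportion of $1$'s is at most $2/5$ at the bottom and at least $3/5$ at the top. So two rows of type $b$ are never adjacent.

Consider a line between rows of different types. The segments coming from the two rows have the same color. Because of the row of type $b$, the runs of this color have length at most $3$. Such a run cannot contain two disjoint segments. Hence both rows define the same segments, and the chains fit by \eqref{eq:anchor}.

Suppose that line $k$ lies between two rows of type $a$. It is partitioned by the segments of color $1$ of the lower row and the segments of color $0$ of the upper row. Label the former $d$ or $D$ and the latter $u$ or $U$, according to their length $2$ or $3$, and translate by $c_k$. This gives a chain of level $0$ whose marks are at the translated anchors. By \eqref{eq:anchor}, it fits on $C_{k-1}$ and $C_k$ fits on it.
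\end{proof}

\section{Merging three chains}

Consider the following three substitutions.
\begin{equation}\label{eq:subs}
\begin{array}{c|ccccc}
 & d & u & D & U & e\\ \hline
\tau  & Dd & Du & DdD & DdU & DduD\\
\mu   & DuU & DdU & DuUdU & DuDdU & DuDUdU\\
\beta & dU & uU & DuU & UuU & UduU
\end{array}
\end{equation}
Let $P$ be a chain of level $n+3$. Subdividing its cells according to \eqref{eq:subs} gives chains $\tau(P)$ and $\beta(P)$ of level $n+1$, and a chain $\mu(P)$ of level $n$. The chain $\tau(P)$ has the same upper marks as $P$, and $\beta(P)$ has the same lower marks as $P$. The half-turn commutes with $\mu$ and exchanges $\tau$ and $\beta$.

The next proposition is our form of the induction step of Jeandel and Rao \cite{JR21}.

\begin{proposition}\label{prop:triple}
Let $B$, $M$, $T$ be chains of levels $n+1$, $n$, $n+1$ such that $M$ fits on $B$ and $T$ fits on $M$. Then none of them has a cell $e$, and there is a unique chain $P$ of level $n+3$ such that $B=\beta(P)$, $M=\mu(P)$ and $T=\tau(P)$.
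\end{proposition}

\begin{proof}
Put $s=s_n$, $l=s_{n+1}$ and $r=l/s$. We always have $1<r<2$. Moreover $r>3/2$ if $n\geq1$, and $1.6\leq r\leq1.625$ if $n\geq2$. The hypothesis is invariant under the half-turn, which exchanges the roles of $B$ and $T$.

The distance $g$ between two consecutive lower marks of $T$ can be written
\begin{equation}\label{eq:gap}
g=g_1+g_2+g_3 .
\end{equation}
Here $g_1$ is the distance from the first mark to the right end of its cell. It equals $l$, $s+l$ or $2l-s$ according to whether this cell is $d$, $D$ or $e$. The term $g_2\in\N l+\N(s+l)$ is the total length, possibly zero, of the up cells in between. The term $g_3$ equals $s$ if the second mark belongs to a cell $e$, and $0$ otherwise. Since $T$ fits on $M$, these marks are also consecutive upper marks of $M$.

\emph{Step 1: adjacent cells of $M$.} By \eqref{eq:gap}, $g\geq l$, and $g\geq s+l$ if the first mark has size $3$. So $M$ contains none of $uu$, $Uu$, $UU$. By symmetry it contains none of $dd$, $dD$, $DD$. Thus $M$ has upper marks at bounded distances from one another. The cells strictly between two consecutive cells with an upper mark spell the empty word, $d$, $D$ or $Dd$. Their total length is
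\[
k\in\{0,\ s,\ l,\ s+l\}.
\]

\emph{Step 2: $M$ has no cell $e$.} We may assume $n\geq2$. By \eqref{eq:gap}, either $g\geq s+2l$ or $g$ is one of $l$, $2l-s$, $s+l$, $2l$, $2s+l$, $3l-s$. Hence $g/s$ belongs to
\[
[1.6,1.625]\cup[2.2,2.25]\cup[2.6,2.625]\cup[3.2,3.25]\cup[3.6,3.625]\cup[3.8,3.875]\cup[4.2,\infty).
\]
Take a cell $e$ of $M$. Its upper mark is at distance $3s-l$ from its left end. If the previous upper mark belongs to an up cell, then $g=k+3s-l$, so $g/s\in\{3-r,4-r,3,4\}$. None of these values is allowed. In particular $M$ contains neither $ue$ nor $Ue$, and by symmetry neither $ed$ nor $eD$. If the previous upper mark belongs to a cell $e$, we therefore have $k=0$ and $g/s=2$, which is not allowed either.

\emph{Step 3: $T$ and $B$ have no cell $e$.} We may assume $n\geq1$. Suppose that the first mark in \eqref{eq:gap} belongs to a cell $e$ of $T$, so that $g_1=2l-s$. If the second mark has size $2$, then $g=k+s$ and
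\[
g_2+g_3\in\{2s-2l,\ 3s-2l,\ 2s-l,\ 3s-l\}.
\]
The first two values are negative, and $0<2s-l<s<3s-l<l$. This contradicts $g_2+g_3\in\{0,s\}\cup[l,\infty)$. If the second mark has size $3$, then $g=k+l$ and $g_3=0$, so $g_2\in\{s-l,2s-l,s,2s\}$. This contradicts $g_2\in\{0,l\}\cup[s+l,\infty)$. The claim for $B$ follows by symmetry.

\emph{Step 4: consecutive up cells of $M$.} Now $g_3=0$, and $g_1$ is $l$ or $s+l$ according to whether the first up cell of $M$ is $u$ or $U$. The value of $g_2$ is as follows, the columns giving the down cells in between.
\[
\begin{array}{c|cccc}
 & \text{none} & d & D & Dd\\ \hline
u\cdots u & s-l & 2s-l & s & 2s\\
u\cdots U & \boxed{0} & s & \boxed{l} & \boxed{s+l}\\
U\cdots u & -l & s-l & \boxed{0} & s\\
U\cdots U & -s & \boxed{0} & l-s & \boxed{l}
\end{array}
\]
Since $s<l<2s$, only the boxed values lie in $\N l+\N(s+l)$, and each has a unique representation. We obtain the possible factors of $M$ and the cells of $T$ between the two marks:
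\begin{equation}\label{eq:six}
\begin{array}{c|cccccc}
M & uU & uDU & uDdU & UDu & UdU & UDdU\\ \hline
T & d & du & dU & D & D & Du
\end{array}
\end{equation}
By symmetry, a factor of $M$ going from a down cell to the next one is among
\begin{equation}\label{eq:sixsym}
Dd,\quad DUd,\quad DuUd,\quad dUD,\quad DuD,\quad DuUD .
\end{equation}

\emph{Step 5: conclusion.} Cut $M$ after each $U$. By \eqref{eq:six}, the pieces are $DuU$, $DuDU$, $DuDdU$, $DdU$ and $dU$. By \eqref{eq:sixsym}, a factor $dU$ is always followed by $D$, and a factor $DU$ is always followed by $d$. So the piece $dU$ can only follow $DuU$ or $DuDU$, and it always follows the latter. Therefore, cutting $M$ in the middle of each factor $UD$ splits it into the five words in row $\mu$ of \eqref{eq:subs}. This is the only such factorization, since these words begin with $D$, end with $U$ and do not contain $UD$. Thus $M=\mu(P)$ for a unique chain $P$.

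Applying \eqref{eq:six} to each of the five words, preceded by $U$, gives row $\tau$ of \eqref{eq:subs}. So $T=\tau(P)$, and $B=\beta(P)$ by symmetry.
\end{proof}

\section{The hierarchy of a tiling}

In a stack of order $n$, a chain $M$ of level $n$ and its two neighbors form a \emph{triple} $(B,M,T)$. We call the chain $P$ of Proposition~\ref{prop:triple} their \emph{parent}, and we call $B$, $M$, $T$ its \emph{children}.

\begin{lemma}
Replacing each triple of a stack of order $n$ by its parent gives a stack of order $n+1$.
\end{lemma}

\begin{proof}
Down cells cover more than half of the length of each word in row $\tau$ of \eqref{eq:subs}, and less than half of each word in row $\beta$. So no chain is of both forms $\tau(P)$ and $\beta(P')$, and the triples are disjoint. The two neighbors of a triple therefore have level $n+2$. After the replacement, chains of level $n+2$ alternate with chains of level $n+1$ or $n+3$. They fit because $P$ has the lower marks of $B$ and the upper marks of $T$.
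\end{proof}

Starting from Lemma~\ref{lem:stack0}, a tiling $x\in\Omega_4$ thus defines a stack of every order. The chains of these stacks form the \emph{hierarchy} of $x$. Each chain has a \emph{strip}: it is empty at level $0$, it is row $j$ for $C_j$, and for a parent it is the union of the strips of its children. The construction gives the following properties.

\begin{enumerate}[(H1)]
\item Every chain has a parent, and hence has no cell $e$. Every chain of level at least $3$ has children. All levels occur.
\item A strip of level $n\geq1$ has $F_n$ rows, of which $F_{n-1}-(-1)^n$ have type $a$. The sequence of their types depends only on $n$. The top and bottom rows have type $a$ if $n$ is odd and type $b$ if $n$ is even.
\item The strips of a stack partition the plane, and these partitions get coarser as the order grows. They depend only on the types of the rows.
\item For each $n$, the strips and cells of the stack of order $n$ near the origin depend only on a finite window of $x$.
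\end{enumerate}

From now on the letter $z$ ranges over $\{d,u,D,U\}$. We will often use that
\begin{equation}\label{eq:ends}
\beta(z)=z\cdots U,\qquad \mu(z)=D\cdots U,\qquad \tau(z)=D\cdots z .
\end{equation}
The next lemma is the reason why no defect can occur inside a strip.

\begin{lemma}\label{lem:pairs}
Let $\mathcal P$ be the set of the eleven words $zD$, $Uz$, $Dd$, $Du$, $dU$, $uU$. Let $x\in\Omega_4$.
\begin{enumerate}[\rm (i)]
\item Any two adjacent cells of a chain of the hierarchy of $x$ spell a word of $\mathcal P$.
\item For each $n\geq1$, every word of $\mathcal P$ occurs in some chain of level $n$ of the hierarchy of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The chain has a parent without cell $e$. The two-letter factors of the words in the first four columns of \eqref{eq:subs} lie in $\mathcal P$. By \eqref{eq:ends}, so do the factors that straddle two such words.

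(ii) Take a chain $P$ of level $n+5$. By (i) it has a long cell, so $M=\mu(P)$ contains all four letters. The chain $\tau(M)$ contains $Dd$, $Du$, $dU$ and all words $zD$. The chain $\beta(M)$ contains $uU$ and all words $Uz$. Both have level $n$.
\end{proof}

\begin{remark}
Since $du\notin\mathcal P$, tiles $24$ and $28$ occur in no tiling. This fact is due to Rao and is verified by computer in {\rm\cite[Section~5]{Lab21a}}. The argument above proves it by hand.
\end{remark}

We now return from cells to tiles. The \emph{shadow} of a finite set $W\subset\Z^2$ is the smallest interval containing $[m+c_k,m+c_k+5]$ for all $(m,k)\in W$.

\begin{lemma}\label{lem:transplant}
Let $C$ and $C'$ be chains of the same level $n\geq1$ in the hierarchies of $x$ and $x'$. Let $j$ and $j'$ be the heights of the bottom lines (or both of the top lines) of their strips. Let $W$ be a finite subset of the strip of $C$. Suppose that the translation by $h$ maps every cell of $C$ meeting the shadow of $W$ to a cell of $C'$ with the same label. Then
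\[
x'(\bw+\bv)=x(\bw)\quad\text{for all }\bw\in W,\qquad\text{where }\bv=(h+c_j-c'_{j'},\ j'-j).
\]
\end{lemma}

\begin{proof}
The two strips have the same sequence of row types, hence the same increments of $c$ and $c'$. The chains of their rows are obtained from $C$ and $C'$ by the same subdivisions, so the hypothesis passes to these chains. By Table~\ref{tab:blocks}, the tile $x(m,k)$ is determined by the cell of $\widehat C_k$ containing $m$, together with the preceding cell in type $a$. The corresponding cells of $C_k$ meet $[m+c_k,m+c_k+5]$.
\end{proof}

\part{Dealing with the fault lines}\label{part:2}

\section{Tilings without fault line}\label{sec:nofault}

A line is \emph{interior} to a strip if both adjacent rows belong to the strip. A \emph{seam} is a line that is interior to no strip.

A line is \emph{mixed} if it separates rows of different types. Its \emph{background} is $0$ if the row of type $a$ is below, and $1$ otherwise. The \emph{marks} of a mixed line $j$ are the upper marks of $C_{j-1}$, or equivalently the lower marks of $C_j$. By the proof of Lemma~\ref{lem:stack0}, they correspond to the runs whose color is not the background. So a mixed line is a fault line if and only if it has no mark, and its color is then its background.

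\begin{lemma}\label{lem:seam}
Let $x\in\Omega_4$.
\begin{enumerate}[\rm (i)]
\item A line interior to a strip of level $n$ has no run longer than $s_n$. In particular, every fault line is a seam.
\item There is at most one seam, and it is mixed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the smallest strip to which the line is interior. Let $m+3\leq n$ be its level and $(B,M,T)$ the corresponding triple. If $m=0$, the runs of the line are the maximal groups of down cells or of up cells of $M$, and have length at most $5$. If $m\geq1$, the line is mixed and its marks are the upper marks or the lower marks of $M$. By \eqref{eq:six} and its symmetric version, consecutive marks are at distance at most $s_{m+3}$. The color changes at each anchor, which gives the bound.

(ii) Between two seams there would be a strip of every stack, which is impossible by (H2). A line between two rows of type $a$ is interior to a strip of level $3$.
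\end{proof}

Suppose that line $0$ is a seam of background $i$. Let $C_0^+=C_0$ and $C_0^-=C_{-1}$, and let $C_{k+1}^\pm$ be the parent of $C_k^\pm$. No strip crosses the seam, so
\begin{equation}\label{eq:tower}
C_k^+=\beta(C_{k+1}^+)\text{ has level }2k+2-i,\qquad
C_k^-=\tau(C_{k+1}^-)\text{ has level }2k+1+i .
\end{equation}
The strips of the chains $C_k^+$ and $C_k^-$ exhaust the upper and lower half-planes, respectively. The marks of the seam are the lower marks of every $C_k^+$ and the upper marks of every $C_k^-$.

\begin{definition}
The upper half-plane has \emph{germ} $(z,y)$ if every $C_k^+$ reads $U.z$ at $y$. The lower half-plane has \emph{germ} $(z,y)$ if every $C_k^-$ reads $z.D$ at $y$.
\end{definition}

\begin{lemma}\label{lem:onemark}
A seam has at most one mark. If it has a mark $(y,2)$, the upper and lower half-planes have germs $(d,y)$ and $(u,y)$. If it has a mark $(y,3)$, they have germs $(D,y)$ and $(U,y)$.
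\end{lemma}

\begin{proof}
Two marks would be at distance at least $s_{2k}$ for every $k$. A mark at $y$ determines the cell of $C_k^+$ starting at $y$ and the cell of $C_k^-$ ending at $y$, for every $k$. The cells on the other side of $y$ are then given by \eqref{eq:ends} and \eqref{eq:tower}.
\end{proof}

\begin{proposition}\label{prop:nofault}
If $x\in\Omega_4$ has no fault line, then every finite pattern of $x$ occurs in every tiling $x'\in\Omega_4$. In particular, $x\in X_4$.
\end{proposition}

\begin{proof}
Let $W\subset\Z^2$ be finite.

Suppose first that $x$ has no seam. Then $W$ lies in the strip of a chain $C$. Replacing $C$ by an ancestor, we may assume that the shadow of $W$ is covered by two adjacent cells of $C$. By Lemma~\ref{lem:pairs}, the word they spell occurs in a chain of $x'$ of the same level. By Lemma~\ref{lem:transplant}, the pattern $x|_W$ occurs in $x'$.

Suppose now that $x$ has a seam. We may assume that it is line $0$, with background $i$. It is not a fault line, so it has a mark $(y,q)$. Let $(z^+,y)$ and $(z^-,y)$ be the germs given by Lemma~\ref{lem:onemark}. Choose $k$ so large that $W$ lies in the union of the strips of $C_k^+$ and $C_k^-$, and that in both chains the two cells adjacent to $y$ cover the shadow of $W$.

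In the hierarchy of $x'$, take a triple $(B,M,T)$ with $M$ of level $2k+3+i$. Its parent has a long cell, so $M$ contains both $u$ and $U$. Hence $M$ has an upper mark $(y',q)$, which is also a lower mark of $T$. By \eqref{eq:ends}, the chain $\tau(M)$ reads $z^-.D$ at $y'$, and the chain $\beta^{1+i}(T)$ reads $U.z^+$ at $y'$. These two chains have the same levels as $C_k^-$ and $C_k^+$, and their strips meet along a line $j'$. Apply Lemma~\ref{lem:transplant} with $h=y'-y$ to the two parts of $W$. Both are translated by the same vector $(h-c'_{j'},j')$, so $x|_W$ occurs in $x'$.

The last assertion follows by taking $x'\in X_4$, since $X_4$ is closed and shift-invariant.
\end{proof}

\section{Tilings with a fault line}

In this section, we attach to each side of a row a Fibonacci word, which can jump only across a seam.

Let $C$ be a chain of level $n$ in a hierarchy. Write the word $f_n$ on each short cell and the word $f_{n+1}$ on each long cell, one letter per unit interval. This defines $\pi(C)\in\{\LL,\SSS\}^\Z$. The \emph{upper phase} and the \emph{lower phase} of $C$ are
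\[
\ptop(C)=\pi(C)\qquad\text{and}\qquad\pbot(C)=\sigma^{s_{n+2}}\pi(C).
\]

\begin{lemma}\label{lem:phases}
If $(B,M,T)$ is a triple of a hierarchy and $P$ is its parent, then
\begin{equation}\label{eq:phases}
\pbot(P)=\pbot(B),\quad \ptop(B)=\pbot(M),\quad \ptop(M)=\pbot(T),\quad \ptop(T)=\ptop(P).
\end{equation}
All phases belong to $\F$. If a mixed line $j$ is not a seam, then $\ptop(C_{j-1})=\pbot(C_j)$.
\end{lemma}

\begin{proof}
Let $n$ be the level of $M$. We claim that
\begin{equation}\label{eq:shifts}
\pi(T)=\pi(P),\qquad \pi(M)=\sigma^{s_{n+3}}\pi(P),\qquad \pi(B)=\sigma^{s_{n+4}}\pi(P).
\end{equation}

Put $g=f_{n+2}$ and $h=f_{n+1}$. On a short and on a long cell of $P$, the chains $P$ and $T$ write $gh$ and $ghg$, while $B$ writes $hg$ and $ghg$. This gives the first equality. Moreover, the words $w$ and $w'$ written by $P$ and $B$ on a cell of $P$ satisfy
\begin{equation}\label{eq:conj}
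ghg\,w'=w\,ghg .
\end{equation}
This identity is preserved by concatenation of cells, and $ghg$ has length $s_{n+4}$. This gives the third equality.

Now put $g=f_{n+1}$ and $h=f_n$. The chain $P$ writes $ghg$ and $ghggh$, while $M$ writes $ghg$ and $ghghg$. Again \eqref{eq:conj} holds, and $ghg$ has length $s_{n+3}$. This proves \eqref{eq:shifts}.

Equations \eqref{eq:phases} follow from \eqref{eq:shifts}, because $s_{n+5}=s_{n+3}+s_{n+4}$ and $s_{n+4}=s_{n+2}+s_{n+3}$.

By \eqref{eq:shifts}, $\pi(C)$ is a shift of $\pi(P)$ for every ancestor $P$ of $C$. Two short cells are never adjacent, by Lemma~\ref{lem:pairs}. So each factor of $\pi(C)$ is a factor of $f^m(\LL\LL)$, $f^m(\LL\SSS)$ or $f^m(\SSS\LL)$ for some $m$. Hence $\pi(C)\in\F$.

Finally, a mixed line $j$ that is not a seam separates the strips of two consecutive chains $C$, $C'$ of a triple. Then $C_{j-1}$ is obtained from $C$ by iterating $\tau$, and $C_j$ from $C'$ by iterating $\beta$. By \eqref{eq:phases}, $\ptop(C_{j-1})=\ptop(C)=\pbot(C')=\pbot(C_j)$.
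\end{proof}

\begin{lemma}\label{lem:determined}
Suppose that line $0$ is a seam of given background $i$. The upper half-plane is determined by $\pbot(C_0)$ and the marks of the seam. The lower half-plane is determined by $\ptop(C_{-1})$ and the marks of the seam.
\end{lemma}

\begin{proof}
By \eqref{eq:tower} and \eqref{eq:phases}, $\pbot(C_k^+)=\pbot(C_0)$ for all $k$. By uniqueness of factorizations (Section~\ref{sec:fib}), this determines the endpoints of the cells of $C_k^+$. A cell is a down cell if and only if its left endpoint carries a mark of the seam. So all chains $C_k^+$ are determined, and hence so is the upper half-plane. The argument for the lower half-plane is the same.
\end{proof}

For $x\in Z_i$, line $0$ is a seam of background $i$ without mark. We define
\[
\Phi_i(x)=\bigl(\ptop(C_{-1}),\ \pbot(C_0)\bigr)\in\F\times\F .
\]
The first coordinate is computed from row $-1$, and the second from row $0$, by a local rule.

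\begin{proposition}\label{prop:fault}
The map $\Phi_i:Z_i\to\F\times\F$ is a homeomorphism that conjugates the horizontal shift to $\sigma\times\sigma$. It maps $Z_i\cap X_4$ onto the diagonal.
\end{proposition}

\begin{proof}
Being given by a local rule, $\Phi_i$ is continuous and commutes with the shifts. It is one-to-one by Lemma~\ref{lem:determined}.

We show that $Z_i\cap X_4\neq\varnothing$. In a tiling of $X_4$, take a triple $(B,M,T)$ with $M$ of level $n\geq1$, where $n\equiv i+1\pmod 2$. By (H2), the line between $M$ and $T$ has background $i$. Its marks are at distance at least $s_{n+1}$ from each other. So arbitrarily long runs of color $i$ occur in $X_4$, and we conclude by compactness.

Let $x\in Z_i\cap X_4$. By minimality of $X_4$, the pattern of $x$ on $[-N,N]\times\{-1,0\}$ also occurs in $x$ along some line $j\neq0$. That line is mixed and is not a seam, so its two phases are equal by Lemma~\ref{lem:phases}. Hence the two coordinates of $\Phi_i(x)$ agree on $[-N+K,N-K]$, where $K$ is an absolute constant. As $N$ is arbitrary, they are equal. Thus $\Phi_i(Z_i\cap X_4)$ is a nonempty closed invariant subset of the diagonal. It is the whole diagonal because $\F$ is minimal.

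Let $p,p'\in\F$. Gluing the lower half of $\Phi_i^{-1}(p,p)$ to the upper half of $\Phi_i^{-1}(p',p')$ gives a tiling in $Z_i$ with image $(p,p')$. So $\Phi_i$ is onto. It is a homeomorphism since $Z_i$ is compact.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) This is contained in Lemma~\ref{lem:seam}. (ii) This is Proposition~\ref{prop:nofault}. (iii) and (iv) follow from Lemma~\ref{lem:determined} and Proposition~\ref{prop:fault}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Up to a shift, the tiling is $\omega(x)$ with $x\in\Omega_4$. By Theorem~\ref{thm:labbe}(i), its fault rows correspond bijectively to the fault lines of $x$. This gives the first two assertions. If there is a fault row, we may assume that $x\in Z_i$, with $\Phi_i(x)=(p,p')$. The tilings in $X_0$ that contain the same fault row are the tilings $\omega(\Phi_i^{-1}(q,q))$ with $q\in\F$. Such a tiling agrees with $\omega(x)$ on the rows $\leq0$ if and only if $q=p$, and on the rows $\geq0$ if and only if $q=p'$.
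\end{proof}

\begin{remark}\label{rem:conjecture}
In {\rm\cite[Section~11]{Lab21a}}, the sets $Y_i^-$ and $Y_i^+$ are the horizontal orbit closures of the two halves of one tiling with a fault line of color $i$. By Theorem~\ref{thm:main}(iii) and the minimality of $\F$, they contain all possible halves. In the notation of that article, where $\odot^2$ is vertical concatenation and $\overline{\,\cdot\,}^{\,\sigma}$ is the union of all shifts, we get
\[
\Omega_4=X_4\cup\overline{Y_0^-\odot^2Y_0^+}^{\,\sigma}\cup\overline{Y_1^-\odot^2Y_1^+}^{\,\sigma}.
\]
The formula conjectured there for $\Omega_4\setminus X_4$ removes only four orbits from the last two sets. By Theorem~\ref{thm:main}(iv), uncountably many of their elements lie in $X_4$. One must therefore remove the topological closure of these orbits, which is $X_4$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:ergodic}]
We argue as in \cite[Section~11]{Lab21a}. Let $E_k$ be the closed set of tilings whose row $k$ is a fault row. The sets $E_k$ are shifts of each other, and they are disjoint by Theorem~\ref{thm:simple}. So they are null for every invariant probability measure. They cover $\Omega_0\setminus X_0$, again by Theorem~\ref{thm:simple}. Hence every invariant measure is carried by $X_0$, and Theorem~\ref{thm:labbe}(iii) applies. Every nonempty subshift of $\Omega_0$ carries an invariant measure, so it meets $X_0$ and therefore contains it.
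\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
Let $p_0(N)$ and $p_4(N)$ count the $N\times N$ patterns of $\Omega_0$ and $\Omega_4$. Theorem~\ref{thm:labbe}(i) gives $p_0(N)\leq5p_4(N)$ and $p_4(N)\leq p_0(5N)$. It is therefore enough to estimate $p_4$.

Let $n$ be minimal with $F_n\geq8N$. An $N\times N$ square meets at most two strips of the stack of order $n$. Its shadow has length less than $8N$, so it meets at most two cells of each of the corresponding chains. By Lemma~\ref{lem:transplant}, the pattern is determined by the levels of these chains, the labels of these cells, the vertical position of the square, and one horizontal offset for each chain. There are $O(1)$ choices for the levels and labels, and $O(N)$ choices for each of the three other parameters. So $p_4(N)=O(N^3)$.

For the lower bound, fix one of the $N-1$ inner horizontal lines of the square and place a fault line of color $0$ on it. The two adjacent rows of the square determine a factor of length $N-K$ of each phase, where $K$ is an absolute constant. By Proposition~\ref{prop:fault}, every pair of factors occurs. So at least $(N-K)^2$ patterns have constant color on the chosen line. Now let $n$ be maximal with $s_{n+2}<N$. By Lemma~\ref{lem:seam}(i), a line with a run of length at least $N$ separates two strips of the stack of order $n$. Such lines are at distance at least $F_n$ from each other, and $N/F_n$ is bounded. Each pattern is thus counted for a bounded number of lines, and $p_4(N)$ is at least a positive constant times $(N-1)(N-K)^2$.
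\end{proof}

\part{Expansive directions of Jeandel-Rao tilings}\label{part:3}

\section{Four half-planes on each side of a seam}

In this section, we fix $i\in\{0,1\}$ and consider the half-planes of tilings for which line $0$ is a seam of background $i$. By (H2) and \eqref{eq:tower}, all these tilings have the same row types.

\begin{lemma}
For every $z\in\{d,u,D,U\}$ and $y\in\Z$, there is exactly one upper half-plane $H^+(z,y)$ and exactly one lower half-plane $H^-(z,y)$ with germ $(z,y)$.
\end{lemma}

\begin{proof}
If the upper half-plane has germ $(z,y)$, then $C_k^+$ reads $\beta^m(U).\beta^m(z)$ at $y$ for all $k$ and $m$. This proves uniqueness. By Lemma~\ref{lem:pairs}(ii), for each $k$ some tiling has a chain of level $2k+2-i$ containing $Uz$. After a shift, its strip has bottom line $0$ and it reads $U.z$ at $y$. By \eqref{eq:ends}, the same holds for its iterated images under $\beta$. By (H4), an accumulation point of these tilings has such a chain for every $k$. Its line $0$ is then a seam, and its upper half-plane has germ $(z,y)$. For the lower half-plane, use $zD$ and $\tau$.
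\end{proof}

We consider three \emph{flips}: flip $0$ exchanges $d$ and $u$, flip $1$ exchanges $D$ and $U$, and flip $2$ exchanges $dU$ and $Du$. In a chain of level $n$, flip $r$ acts on an interval of length $s_{n+r}$. The substitutions \eqref{eq:subs} preserve flips:
\begin{equation}\label{eq:flips}
\begin{array}{c|ll|ll|ll}
 & d & u & D & U & dU & Du\\ \hline
\tau & D[d] & D[u] & Dd[D] & Dd[U] & DdD[dU] & DdD[Du]\\
\mu & D[u]U & D[d]U & Du[U]dU & Du[D]dU & DuU[Du]DdU & DuU[dU]DdU\\
\beta & [d]U & [u]U & [D]uU & [U]uU & [dU]UuU & [Du]UuU
\end{array}
\end{equation}
Thus, if two chains differ by flip $r$ on an interval $I$, their images under $\beta$, $\mu$, $\tau$ differ by flip $r$ on three intervals that partition $I$, in this order from left to right.

We arrange the germs along two paths whose edges are labeled by flips:
\begin{equation}\label{eq:paths}
H^+:\quad u\overset{0}{\longleftrightarrow}d\overset{2}{\longleftrightarrow}D\overset{1}{\longleftrightarrow}U,
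\qquad\qquad
H^-:\quad d\overset{0}{\longleftrightarrow}u\overset{2}{\longleftrightarrow}U\overset{1}{\longleftrightarrow}D .
\end{equation}
Along each path, the seam has successively no mark, the mark $(y,2)$, the mark $(y,3)$ and no mark. Put
\[
\bv_r=(\theta_r,\ \varphi+3),\qquad\text{where}\quad\theta_0=-\varphi,\quad\theta_1=1,\quad\theta_2=2\varphi+2 .
\]
The slopes of $\bv_0$, $\bv_1$, $\bv_2$ are $2-3\varphi$, $\varphi+3$, $\frac52-\varphi$. A \emph{ray of direction $\bv$} is a union of nonempty finite sets $A_j\subset\Z^2$, $j\geq0$, such that $\max_{\bw\in A_j}\|\bw-j\bv\|=o(j)$. The rays below have the slopes of the Conway worms found in \cite{LMM23}.

\begin{lemma}\label{lem:rays}
Let $z\neq z'$. Up to a finite set, the images under $\omega$ of $H^\pm(z,y)$ and $H^\pm(z',y)$ differ exactly on a union of rays: one ray of direction $\pm\bv_r$ for each edge $r$ between $z$ and $z'$ in the corresponding path \eqref{eq:paths}.
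\end{lemma}

\begin{proof}
Rays with nonparallel directions have finite intersection, so it suffices to treat a single edge $r$.

Consider $H^+$. For $z=u,d,D,U$, the chain $C_k^+$ reads $uU$, $dU$, $Du$, $Uu$ to the right of $y$. By \eqref{eq:tower} and the last row of \eqref{eq:flips}, the two versions of $C_k^+$ differ exactly by flip $r$, on an interval starting at $y$. Descending with \eqref{eq:flips}, the two versions of each chain of the stack of order $0$ above the seam differ by flip $r$. Each of these flips starts where the flip in the previous chain ends.

Let $n_a$ and $n_b$ be the numbers of rows of types $a$ and $b$ among rows $0,\dots,j-1$. There are $n_a-n_b+O(1)$ chains of level $0$ between $C_0$ and $C_j$, and $c_j=7n_a+4n_b$. So the two versions of row $j$ differ, and they differ only at abscissas
\[
s_r(n_a-n_b)+s_{r+1}n_a+s_{r+2}n_b-c_j+O(1)=(s_{r+2}-7)\,n_a+(s_{r+1}-4)\,n_b+O(1).
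\]
By (H2) and (H3), $n_a=j\varphi^{-1}+o(j)$ and $n_b=j\varphi^{-2}+o(j)$. For $r=0,1,2$, the main term above is $-2n_a-n_b$, $n_a+n_b$ and $6n_a+4n_b$, which is $j\theta_r+o(j)$ in each case. The image of row $j$ under $\omega$ is at height $5n_a+4n_b=j(\varphi+3)+o(j)$. This gives a ray of direction $\bv_r$.

For $H^-$ and $z=d,u,U,D$, the chain $C_k^-$ reads $Dd$, $Du$, $dU$, $dD$ to the left of $y$. The flips now end at $y$, and the same computation going downwards gives the direction $-\bv_r$.
\end{proof}

\begin{lemma}\label{lem:asymptotic}
Two distinct upper half-planes whose rows $0$ agree on a half-line are of the form $H^+(z,y)$ and $H^+(z',y)$, with the same $y$. The same holds for lower half-planes, with row $-1$ and $H^-$.
\end{lemma}

\begin{proof}
We treat upper half-planes, the other case being identical. Call $\pbot(C_0)$ the phase of the half-plane. Flips $0$ and $1$ do not change the phase. Flip $2$ changes it, by uniqueness of factorizations, but only at finitely many places. So $H^+(u,y)$ and $H^+(d,y)$ have a common phase $p_y$, while $H^+(D,y)$ and $H^+(U,y)$ have a common phase $p'_y\neq p_y$. By Section~\ref{sec:fib}, the pairs $\{p_y,p'_y\}$ are disjoint and are the only pairs in $\F$ that agree on a half-line.

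The phases of the two given half-planes agree on a half-line. If they are distinct, they form a pair $\{p_y,p'_y\}$. If they are equal, then one of the half-planes has a mark by Lemma~\ref{lem:determined}, so the common phase lies in a pair $\{p_y,p'_y\}$ by Lemma~\ref{lem:onemark}.

It remains to see that a half-plane with phase in $\{p_y,p'_y\}$ is some $H^+(z,y)$. If it has no mark, it is $H^+(u,y)$ or $H^+(U,y)$ by Lemma~\ref{lem:determined}. If it has a mark at $y'$, it is $H^+(d,y')$ or $H^+(D,y')$, and $y'=y$ because the pairs are disjoint.
\end{proof}

\section{The interval of expansive directions}

\begin{proof}[Proof of Theorem~\ref{thm:expansive}]
The horizontal direction and the directions $\bv_0,\bv_1,\bv_2$ are nonexpansive for $X_0$ by Theorem~\ref{thm:LMM}, hence also for $\Omega_0$. Any other direction is spanned by a vector $(\theta,\varphi+3)$ with $\theta\notin\{\theta_0,\theta_1,\theta_2\}$. Its slope lies in $(\frac52-\varphi,\varphi+3)$ if and only if $\theta_1<\theta<\theta_2$. It is the kernel of the linear form
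\[
\lambda(X,Y)=X-\frac{\theta\,Y}{\varphi+3},\qquad\text{which satisfies}\quad\lambda(\bv_r)=\theta_r-\theta .
\]
By Section~\ref{sec:exp}, the direction is nonexpansive if and only if there are two distinct tilings such that $\lambda$ is bounded above, or bounded below, on the set where they differ.

\emph{Nonexpansive directions.} Two half-planes with the same marks can be glued. We get three tilings in $\Omega_4$:
\[
x=H^-(d,0)\cup H^+(U,0),\qquad x'=H^-(d,0)\cup H^+(u,0),\qquad x''=H^-(u,0)\cup H^+(d,0).
\]
By Lemma~\ref{lem:rays}, $\omega(x)$ and $\omega(x')$ differ along rays of directions $\bv_0,\bv_1,\bv_2$. If $\theta<\theta_0$ or $\theta>\theta_2$, then $\lambda$ has the same sign on these three vectors. Likewise, $\omega(x)$ and $\omega(x'')$ differ along rays of directions $-\bv_0,\bv_1,\bv_2$. If $\theta_0<\theta<\theta_1$, then $\lambda$ is positive on these three vectors. In all these cases the direction is nonexpansive.

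\emph{Expansive directions.} Let $\theta_1<\theta<\theta_2$. Then $\lambda$ is negative on $\bv_0,\bv_1,-\bv_2$ and positive on $-\bv_0,-\bv_1,\bv_2$. Suppose that two distinct tilings in $\Omega_0$ agree on a half-plane bounded by a level set of $\lambda$. Every row meets this half-plane in a half-line, so the rows made of $t_0$ and $t_1$ are at the same heights in both tilings. After a common shift, the tilings are $\omega(x)$ and $\omega(x')$, where $x,x'\in\Omega_4$ have the same row types and corresponding rows agree on a half-line.

By (H3), $x$ and $x'$ have the same strips. If they have no seam, both belong to $X_4$ by Proposition~\ref{prop:nofault}, contradicting Theorem~\ref{thm:LMM}. So we may assume that line $0$ is a seam of both. By Lemma~\ref{lem:asymptotic}, their upper half-planes are equal or are joined by a subpath of \eqref{eq:paths}, and likewise for their lower half-planes.

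Suppose that $\lambda$ is bounded above on the set where $\omega(x)$ and $\omega(x')$ differ. By Lemma~\ref{lem:rays}, the upper subpath avoids edge $2$, and the lower subpath avoids edges $0$ and $1$. If the lower half-planes differ, they are joined by edge $2$. Then the two seams have marks of sizes $2$ and $3$, so the upper half-planes are also joined by edge $2$, which is excluded. Hence the lower half-planes are equal, and the two seams have the same marks. The upper half-planes must then differ, and they are joined by the single edge $0$ or the single edge $1$. Each of these edges changes the marks, a contradiction.

If $\lambda$ is bounded below, the same argument applies with the upper and lower half-planes exchanged. Therefore the direction is expansive.
\end{proof}

\begin{thebibliography}{ELMW01}

\bibitem[Ber66]{Ber66}
R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.}, 66, 1966.

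\bibitem[BL97]{BL97}
M.~Boyle and D.~Lind. Expansive subdynamics. \emph{Trans. Amer. Math. Soc.}, 349:55--102, 1997.

\bibitem[ELMW01]{ELMW01}
M.~Einsiedler, D.~Lind, R.~Miles, and T.~Ward. Expansive subdynamics for algebraic $\Z^d$-actions. \emph{Ergodic Theory Dynam. Systems}, 21:1695--1729, 2001.

\bibitem[Fog02]{Fog02}
N.~Pytheas Fogg. \emph{Substitutions in dynamics, arithmetics and combinatorics}. Lecture Notes in Mathematics 1794, Springer, 2002.

\bibitem[GJS12]{GJS12}
F.~G\"ahler, A.~Julien, and J.~Savinien. Combinatorics and topology of the Robinson tiling. \emph{C. R. Math. Acad. Sci. Paris}, 350:627--631, 2012.

\bibitem[JR21]{JR21}
E.~Jeandel and M.~Rao. An aperiodic set of 11 Wang tiles. \emph{Adv. Comb.}, Paper No.~1, 2021. arXiv:1506.06492.

\bibitem[Lab21a]{Lab21a}
S.~Labb\'e. Substitutive structure of Jeandel-Rao aperiodic tilings. \emph{Discrete Comput. Geom.}, 65:800--855, 2021. arXiv:1808.07768 (numbering refers to the arXiv version).

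\bibitem[Lab21b]{Lab21b}
S.~Labb\'e. Markov partitions for toral $\Z^2$-rotations featuring Jeandel-Rao Wang shift and model sets. \emph{Ann. H. Lebesgue}, 4:283--324, 2021.

\bibitem[Lab21c]{Lab21c}
S.~Labb\'e. Rauzy induction of polygon partitions and toral $\Z^2$-rotations. \emph{J. Mod. Dyn.}, 17:481--528, 2021.

\bibitem[LMM23]{LMM23}
S.~Labb\'e, C.~Mann, and J.~McLoud-Mann. Nonexpansive directions in the Jeandel-Rao Wang shift. \emph{Discrete Contin. Dyn. Syst.}, 43, 2023. arXiv:2206.02414.

\bibitem[Rob71]{Rob71}
R.~M. Robinson. Undecidability and nonperiodicity for tilings of the plane. \emph{Invent. Math.}, 12:177--209, 1971.

\end{thebibliography}

\end{document}
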